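\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{A Short Proof of the Isomorphism Theorem\\ for Semielliptic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is presented of Hile's theorem characterizing the weighted
Sobolev spaces on which a homogeneous semielliptic system is an isomorphism.
One inequality between dyadic shells controls the solution together with all
its derivatives. No apriori bound, regularity theory, or duality argument is
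needed.
\end{abstract}

\noindent\textbf{Keywords:} Semielliptic System, Weighted Sobolev Space,
Fourier Multiplier

\section{Introduction}

Consider in $\R^n$ a differential operator of order $\ell\geq1$, together with
its symbol,
\[
\cL=\sum_{\alpha\cdot\gamma=\ell}A_\alpha\partial^\alpha\ ,\qquad
L(z)=\sum_{\alpha\cdot\gamma=\ell}A_\alpha(iz)^\alpha\ .
\]
Here the $A_\alpha$ are constant complex $m\times m$ matrices, and
$\gamma=(\ell/\ell_1,\ldots,\ell/\ell_n)$ for certain positive integers
$\ell_k$. We suppose throughout that $\cL$ is \textit{semielliptic}, which
means that $\det L(z)\neq0$ for $z\in\R^n\setminus\{0\}$. Fix $p$ and $q$ with
$1<p<\infty$ and $1/p+1/q=1$, and put
\[
Q=\sum_{k=1}^n\gamma_k\ ,\qquad
\rho(x)=\Big(\sum_{k=1}^n x_k^{2\ell_k}\Big)^{1/(2\ell)}\ ,\qquad
w=1+\rho\ .
\]
For $r\geq0$ and $s\in\R$, the space $W^{r,p}_s$ consists of the functions
$u:\R^n\to\mathbb{C}^m$ that have weak derivatives $\partial^\alpha u$ for
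$\alpha\cdot\gamma\leq r$ and satisfy
\[
\|u\|_{r,p,s}=\sum_{\alpha\cdot\gamma\leq r}
\|w^{s+\alpha\cdot\gamma}\partial^\alpha u\|_p<\infty\ .
\]
Hile \cite[Theorem 7.3]{H}, who writes $\|\gamma\|$ for $Q$ and assumes
$Q>\ell$, proved that
\begin{equation}
\cL:W^{\ell,p}_s\longrightarrow W^{0,p}_{s+\ell}\label{map}
\end{equation}
is an isomorphism exactly when
\begin{equation}
-Q/p<s<Q/q-\ell\ ,\label{range}
\end{equation}
and he described how invertibility fails for each other value of $s$. We
reprove all parts of this result (Theorem \ref{main}). The argument also gives
injectivity at $s=-Q/p$, and it makes the assumption $Q>\ell$ unnecessary.

For the Laplacian such theorems go back to Cantor \cite{C} and McOwen \cite{M},
following work of Nirenberg and Walker \cite{NW}. Scalar elliptic operators
were treated by Lockhart \cite{L}, and the heat operator by Hile and Mawata
\cite{HM}. For semielliptic systems the isomorphism with $s=-\ell$ is due to
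Demidenko \cite{D1}, who has since studied further classes of systems and of
weighted spaces \cite{D2,D3}.

The closest earlier work is \cite{H}, which contains the only previous proof
of the full theorem known to us. It constructs an explicit fundamental
solution and bounds the associated potential. The derivatives of the potential
are then recovered from a weighted apriori bound, which rests on the local
estimates of Hile, Mawata and Zhou \cite{HMZ}. Injectivity requires the adjoint
operator and a density theorem in $W^{\ell,p}_s$. The endpoint $s=Q/q-\ell$
requires in addition hypoellipticity and the open mapping theorem.

We use none of these steps. Each derivative of the solution of $\cL u=f$ is
obtained from $f$ by a homogeneous Fourier multiplier, so one estimate (Lemma
\ref{weighted}) covers $u$ and its derivatives alike. Injectivity and the
failure of surjectivity, endpoints included, both come from one application of
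H\"older's inequality on large shells.

Beyond elementary Fourier analysis, we quote only the classical unweighted
multiplier theorem of Marcinkiewicz. It is used once, at a point where $s$
plays no role. Some input of this kind is unavoidable, since for $\cL=\Delta$
the theorem implies the Calder\'on--Zygmund inequality by scaling; in \cite{H}
that input is \cite{HMZ}.

The individual devices are known, and our contribution is the shorter route.
Lemma \ref{point} is the usual Calder\'on, or Littlewood--Paley, decomposition
into scales; the representations in \cite{D1,H} are also integrals over
scales. Lemma \ref{weighted} is an anisotropic version of inequalities of Stein
\cite{S} and Stein and Weiss \cite{SW}. Its proof by dyadic shells follows the
method of Soria and Weiss \cite{SoW} and Li and Yang \cite{LY}. The Fourier
proof of Liouville's theorem and the use of expanding cutoffs are standard. The
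counterexamples in parts (c) and (e) of Theorem \ref{main} are Hile's.

\section{Notation and Preliminaries}

We write $\|\cdot\|_{p,E}$ for the norm in $L^p(E)$, omitting $E$ when
$E=\R^n$. Constants $C$ may depend on the operators and exponents under
discussion, but not on the function being estimated, on points, or on scales.

The matrix $L(e_k)=i^{\ell_k}A_{\ell_ke_k}$ is not zero, so $\ell_k\leq\ell$
and $\gamma_k\geq1$. Now $\rho(x)$ is the $l^{2\ell}$ norm of the vector with
entries $|x_k|^{1/\gamma_k}$, and each entry is subadditive in $x$. Hence
$1\leq w(x)\leq C(1+|x|)$, and
\begin{equation}
|w(x)-w(y)|\leq\rho(x-y)\leq\rho(x)+\rho(y)\ .\label{tri}
\end{equation}
The bounds on $w$ show that $W^{r,p}_s$ is a Banach space whose elements are
tempered distributions. The mapping (\ref{map}) is bounded by the definition of
the norms.

For $t>0$ let $t^\gamma x=(t^{\gamma_1}x_1,\ldots,t^{\gamma_n}x_n)$. We call a
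scalar or matrix function $M$ \textit{homogeneous of degree} $d$ if it is
$C^\infty$ in $\R^n\setminus\{0\}$ and $M(t^\gamma x)=t^dM(x)$ for all $t>0$. In
that case $|M|\leq C\rho^d$, because $\{\rho=1\}$ is compact. The functions
$\rho$, $z^\alpha$, and $L(z)^{-1}$ are homogeneous of degrees $1$,
$\alpha\cdot\gamma$, and $-\ell$.

By dilation, the set $\{\rho<R\}$ has measure $cR^Q$ with $c>0$. Therefore
$\int h(\rho)\,dx=cQ\int_0^\infty h(r)r^{Q-1}\,dr$ for Borel functions
$h\geq0$. In particular,
\begin{equation}
\int_{\rho<R}\rho^{a-Q}\,dx=CR^a\quad(a>0)\ ,\qquad
w^s\in L^p\iff s<-Q/p\ .\label{polar}
\end{equation}

The open shells
\[
\Omega_j=\{x:2^j<w(x)<2^{j+1}\}\ ,\qquad j=0,1,2,\ldots,
\]
are disjoint, have measures $|\Omega_j|\leq C2^{jQ}$, and cover $\R^n$ up to a
null set. Thus $\cD=C_0^\infty(\bigcup_j\Omega_j,\mathbb{C}^m)$ is dense in each
weighted Lebesgue space $W^{0,p}_s$. Every $f\in\cD$ is a finite sum
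$\sum_kf_k$ with $f_k\in C_0^\infty(\Omega_k,\mathbb{C}^m)$.

\section{Homogeneous Multipliers}

In this section $M$ is an $m\times m$ matrix function, homogeneous of degree
$-a$, where $0\leq a<Q$. For $f\in C_0^\infty(\R^n,\mathbb{C}^m)$ we set
$\widehat f(z)=\int e^{-ix\cdot z}f(x)\,dx$ and
\begin{equation}
T_Mf(x)=(2\pi)^{-n}\int_{\R^n}e^{ix\cdot z}M(z)\widehat f(z)\,dz\ .\label{T}
\end{equation}
By (\ref{polar}), $M$ is integrable near the origin. As $\widehat f$ decreases
rapidly, the integral converges absolutely and may be differentiated under the
integral sign any number of times.

The Marcinkiewicz theorem \cite[Corollary 6.2.5]{G} states that a scalar
function $g\in C^\infty(\R^n\setminus\{0\})$ is a Fourier multiplier on
$L^p(\R^n)$, $1<p<\infty$, if $z^\beta\partial^\beta g(z)$ is bounded for every
$\beta\in\{0,1\}^n$. When $a=0$, each $z^\beta\partial^\beta M$ is homogeneous
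of degree $0$, and so is bounded. Applying the theorem to the entries of $M$,
we get
\begin{equation}
\|T_Mf\|_p\leq C\|f\|_p\qquad\text{if }a=0\ .\label{marc}
\end{equation}

We begin with a pointwise bound, whose right side is allowed to be infinite.

\begin{lemma}\label{point}
For $f\in C_0^\infty(\R^n,\mathbb{C}^m)$ and $x\in\R^n$,
\[
|T_Mf(x)|\leq C\int_{\R^n}\rho(x-y)^{a-Q}|f(y)|\,dy\ .
\]
\end{lemma}

\begin{proof}
Choose $\theta\geq0$ in $C_0^\infty(0,\infty)$ with
$\int_0^\infty\theta(t)\,dt/t=1$. The function $\theta(\rho)M$ is smooth with
compact support, so it is the Fourier transform of a Schwartz function $K$. By
homogeneity, $K_t(x)=t^{a-Q}K(t^{-\gamma}x)$ has Fourier transform
$\theta(t\rho)M$. Since $\int_0^\infty\theta(t\rho(z))\,dt/t=1$ for $z\neq0$,
Fubini's theorem in (\ref{T}) gives
\[
T_Mf(x)=\int_0^\infty(K_t\ast f)(x)\,\frac{dt}{t}\ .
\]
For $x\neq0$, the bound $|K|\leq C(1+\rho)^{-Q-1}$ and the substitution
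$t=\rho(x)\tau$ yield
\[
\int_0^\infty|K_t(x)|\,\frac{dt}{t}\leq
C\rho(x)^{a-Q}\int_0^\infty\frac{\tau^a\,d\tau}{(1+\tau)^{Q+1}}\ .
\]
The last integral is finite because $0\leq a<Q$, and Tonelli's theorem
completes the proof.
\end{proof}

For comparison, the fundamental solution in \cite{H} is
$\int_0^\infty K_t\,dt/t$ with $M=L^{-1}$ and
$\theta(t)=2\ell t^{2\ell}\exp(-t^{2\ell})$. For that choice $\theta(\rho)M$
need not be smooth at the origin, and the decay of $K$ takes a long computation.
That explicit formula is not needed here.

\begin{lemma}\label{weighted}
If $a-Q/p<b<Q/q$, then
\[
\|w^{b-a}T_Mf\|_p\leq C\|w^bf\|_p\qquad(f\in\cD)\ .
\]
\end{lemma}

\begin{proof}
Write $f=\sum_kf_k$ as in Section 2. We claim that, with $N=\max(j,k)$,
\begin{equation}
\|T_Mf_k\|_{p,\Omega_j}\leq
C\,2^{jQ/p}\,2^{kQ/q}\,2^{N(a-Q)}\|f_k\|_p\ .\label{block}
\end{equation}
Let $x\in\Omega_j$ and $y\in\Omega_k$. If $|j-k|\geq2$, then
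$\rho(x-y)\geq2^{N-1}$ by (\ref{tri}). Lemma \ref{point} and H\"older's
inequality give
\[
|T_Mf_k(x)|\leq C\,2^{N(a-Q)}|\Omega_k|^{1/q}\|f_k\|_p\ ,
\]
and taking the $L^p(\Omega_j)$ norm proves (\ref{block}).

If $|j-k|\leq1$, the claim amounts to
$\|T_Mf_k\|_{p,\Omega_j}\leq C2^{Na}\|f_k\|_p$. For $a=0$ this follows from
(\ref{marc}). For $a>0$ it follows from Lemma \ref{point} and Young's
convolution inequality, since $\rho(x-y)<2^{N+2}$ and
$\int_{\rho<2^{N+2}}\rho^{a-Q}\,dx=C2^{Na}$. The claim is proved.

By hypothesis, the numbers $\mu=b-a+Q/p$ and $\nu=Q/q-b$ are positive. Their
sum is $Q-a$, so (\ref{block}) can be rewritten as
\[
2^{j(b-a)}\|T_Mf_k\|_{p,\Omega_j}\leq
C\,2^{-\mu(N-j)-\nu(N-k)}\,2^{kb}\|f_k\|_p\ .
\]
Put $\delta=\min(\mu,\nu)$ and sum over $k$. Since $w$ is comparable to $2^j$
on $\Omega_j$,
\[
\|w^{b-a}T_Mf\|_{p,\Omega_j}\leq
C\sum_{k\geq0}2^{-\delta|j-k|}\,\|w^bf\|_{p,\Omega_k}\ .
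\]
Convolution with the summable sequence $2^{-\delta|j|}$ is bounded on
$l^p(\mathbb{Z})$. Taking $l^p$ norms in $j$ therefore proves the lemma.
\end{proof}

\section{The Solution Operator}

\begin{theorem}\label{solve}
If (\ref{range}) holds, there is a bounded linear operator
$\cS:W^{0,p}_{s+\ell}\to W^{\ell,p}_s$ such that $\cL\cS f=f$ for every
$f\in W^{0,p}_{s+\ell}$.
\end{theorem}

\begin{proof}
Condition (\ref{range}) forces $\ell<Q$, so for $f\in\cD$ we may define
$\cS f=T_{L^{-1}}f$. Differentiation of (\ref{T}) and Fourier inversion show
that $\cL\cS f=f$. If $\alpha\cdot\gamma\leq\ell$, then
$\partial^\alpha\cS f=T_Mf$ with $M(z)=(iz)^\alpha L(z)^{-1}$. This $M$ is
homogeneous of degree $-a$, where $a=\ell-\alpha\cdot\gamma\in[0,\ell]$. By
(\ref{range}), Lemma \ref{weighted} applies with $b=s+\ell$, and gives
\[
\|w^{s+\alpha\cdot\gamma}\partial^\alpha\cS f\|_p\leq C\|w^{s+\ell}f\|_p\ .
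\]
Thus $\|\cS f\|_{\ell,p,s}\leq C\|f\|_{0,p,s+\ell}$ on the dense subspace
$\cD$, and $\cS$ extends by continuity to $W^{0,p}_{s+\ell}$. The identity
$\cL\cS f=f$ persists because (\ref{map}) is bounded.
\end{proof}

\section{Mapping Properties}

The remaining assertions concern behavior at infinity. For $R\geq1$ let
$G_R=\{R\leq\rho\leq2R\}$. This set has measure $CR^Q$, and $R\leq w\leq3R$ on
it. If $w^su\in L^p$, then H\"older's inequality gives
\begin{equation}
\int_{G_R}|u|\,dx\leq CR^{Q/q-s}\|w^su\|_{p,G_R}
=o\big(R^{Q/q-s}\big)\qquad(R\to\infty)\ .\label{tail}
\end{equation}
Fix a smooth scalar function $\psi$, equal to $1$ where $\rho\leq1$ and to $0$
where $\rho\geq2$, and set $\psi_R(x)=\psi(R^{-\gamma}x)$. By the chain rule,
\begin{equation}
|\partial^\alpha\psi_R|\leq CR^{-\ell}\chi_{G_R}
\qquad(\alpha\cdot\gamma=\ell)\ ,\label{cut}
\end{equation}
where $\chi_{G_R}$ is the characteristic function of $G_R$.

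\begin{theorem}\label{main}
Let $1<p<\infty$, $1/p+1/q=1$, and $s\in\R$. The operator
$\cL:W^{\ell,p}_s\to W^{0,p}_{s+\ell}$ is
\begin{itemize}
\item[a)] injective if $s\geq-Q/p$;
\item[b)] surjective if $-Q/p<s<Q/q-\ell$;
\item[c)] not injective if $s<-Q/p$;
\item[d)] not surjective if $s\geq Q/q-\ell$;
\item[e)] not bounded below if $s=-Q/p$.
\end{itemize}
Hence it is an isomorphism precisely when $-Q/p<s<Q/q-\ell$.
\end{theorem}

\begin{proof}
a)\quad Let $u\in W^{\ell,p}_s$ and $\cL u=0$. Then $L(z)\widehat u=0$ in the
sense of tempered distributions. Since $L^{-1}$ is smooth away from the origin,
$\widehat u$ is supported in $\{0\}$, and so $u$ is a polynomial
$\sum c_\beta x^\beta$. By (\ref{tail}),
\[
\int_{G_1}\Big|\sum_\beta R^{\beta\cdot\gamma}c_\beta x^\beta\Big|\,dx
=R^{-Q}\int_{G_R}|u|\,dx=o\big(R^{-Q/p-s}\big)\longrightarrow0\ .
\]
All norms on the polynomials of degree at most $\deg u$ are equivalent. Hence
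$R^{\beta\cdot\gamma}c_\beta\to0$ as $R\to\infty$, and every $c_\beta$ is zero.

\medskip
b)\quad This is contained in Theorem \ref{solve}.

\medskip
c)\quad By (\ref{polar}), the constant vectors lie in $W^{\ell,p}_s$, and
$\cL$ annihilates them.

\medskip
d)\quad For any $u\in W^{\ell,p}_s$, integration by parts, (\ref{cut}), and
(\ref{tail}) give
\[
\Big|\int_{\R^n}\psi_R\,\cL u\,dx\Big|\leq CR^{-\ell}\int_{G_R}|u|\,dx
=o\big(R^{Q/q-\ell-s}\big)\longrightarrow0\ .
\]
So no $f\in C_0^\infty(\R^n,\mathbb{C}^m)$ with $\int f\,dx\neq0$ is in the
range.

\medskip
e)\quad Take a constant vector $v\neq0$. By (\ref{cut}),
\[
\|\cL(\psi_Rv)\|_{0,p,s+\ell}\leq CR^{s+Q/p}|v|=C|v|\ ,
\]
whereas $\|\psi_Rv\|_{\ell,p,s}\geq|v|\,\|w^s\|_{p,\{\rho\leq R\}}\to\infty$ by
(\ref{polar}).

\medskip
When (\ref{range}) holds, (a) shows that the bounded right inverse $\cS$ is the
inverse of $\cL$. Every other $s$ falls under (c), (d), or (e).
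\end{proof}

\section{Examples}

\begin{example}
An elliptic system has $\gamma=(1,\ldots,1)$ and $Q=n$, so (\ref{range}) reads
$-n/p<s<n-\ell-n/p$. The heat operator in $d$ space variables has $\ell=2$ and
$Q=d+2$, which gives the interval $-(d+2)/p<s<d-(d+2)/p$ of \cite{HM}.
\end{example}

\begin{example}
In $\R^3$ the operator $\partial_1^2+\partial_2^2+\partial_3^3$ has symbol
$-z_1^2-z_2^2-iz_3^3$, with $\ell=3$, $\gamma=(3/2,3/2,1)$, and $Q=4$. It is an
isomorphism exactly for $-4/p<s<1-4/p$. Its analogue $\partial_1^2+\partial_2^3$
in $\R^2$ has $Q=5/2<\ell$, and is an isomorphism for no value of $s$.
\end{example}

\end{document}
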